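\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\J}{\mathcal J}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\M}[1][p,q]{\mathrm{intM}^{(#1)}}

\title{Circles minimize generalized integral Menger curvature:\\ The non-degenerate case and beyond}
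\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The knot energies $\M$ of Blatt and Reiter arise from integral Menger curvature by giving independent powers to the area and to the side lengths of an inscribed triangle. On the diagonal $p=q\ge2$ they have recently been shown to be minimized by circles.

We prove that the round circle is the unique minimizer among all rectifiable Jordan curves of given length, in any dimension, whenever $2\le q<p<q+\frac23$. This completes the answer for the non-degenerate energies $\M[p,2]$: the circle is their unique minimizer if and only if $2\le p<\frac83$. We also show that the energy excess controls the squared distance to a circle in a fractional Sobolev norm, which for $q=2$ is the norm of the energy space.
\end{abstract}

\tableofcontents

\section{Introduction}

A railway company runs a closed line $\g$ of length $L$ through a foggy mountain range. Every day the authorities drop three inspectors at random points of the track. They cannot see the rails, but they can measure their mutual distances $\ell_1,\ell_2,\ell_3$. From these they compute the area $A$ of the triangle they form and the curvature
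\[
 \kappa=\frac{4A}{\ell_1\ell_2\ell_3}
\]
of its circumcircle. The company pays a fee proportional to the average of $\kappa^p$, so it has built its line as a round ring.

One year the rules change. Small triangles are to count more heavily, and the fee becomes
\begin{equation}\label{eq:intM}
 \M(\g):=\iiint_{\g^3}\frac{(2A)^q}{(\ell_1\ell_2\ell_3)^p}
 =2^{-q}\iiint_{\g^3}\frac{\kappa^q}{(\ell_1\ell_2\ell_3)^{\s}},\qquad \s:=p-q,
\end{equation}
where all integrals are taken with respect to arc-length. The chief engineer sees no reason to rebuild. She maintains that the ring is still the cheapest line, and that any line which is almost as cheap must be almost round. Should the company trust her?

The functionals~\eqref{eq:intM} belong to the class of \emph{knot energies}, which separate knot classes by infinite barriers. The best known one is the M\"obius energy~\cite{ohara,fhw}. The first question about such an energy is whether the round circle is its unique minimizer among closed curves of given length. If so, the energy is called \emph{basic}. For most of O'Hara's energies this was proved by Abrams, Cantarella, Fu, Ghomi, and Howard~\cite{acfgh}, by means of a chord inequality going back to L\"uk\H o~\cite{luko}. For the tangent-point energies it is due to Blatt and Volkmann, see~\cite{volkmann}. D\"ohrer and Dohmen~\cite{dd} treat a large part of the decoupled tangent-point family, and Dohmen and von der Mosel~\cite{dvdm} consider hypersurfaces. All of these are double integrals.

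\emph{Integral Menger curvature} $\mathcal M_p=2^p\,\M[p,p]$ was proposed as a knot energy by Gonzalez and Maddocks~\cite{gm}. Its regularizing effects were established by Strzelecki, Szuma\'nska, and von der Mosel~\cite{ssm1}, and its energy space was found by Blatt~\cite{blatt}. Hermes~\cite{hermes} proved that circles are critical. The conjecture that $\mathcal M_p$ is basic~\cite[Sect.~1.1]{ssm2} was confirmed only recently: Dohmen and Scholtes~\cite{ds} showed that, for $p\ge2$, circles are the unique minimizers among embedded closed $C^1$-curves of given length.

The two-parameter family~\eqref{eq:intM} is due to Blatt and Reiter~\cite{br2}, who had decoupled the tangent-point energies in the same way~\cite{br1}. In the sub-critical range $\frac23q+1<p<q+\frac23$ they identified the energy space $W^{(3p-2)/q-1,q}$ and found minimizers in all knot classes. The most tractable members are the \emph{non-degenerate} ones,
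\begin{equation}\label{eq:nondeg}
 q=2,\qquad p\in(\tfrac73,\tfrac83).
\end{equation}
Their critical points are smooth~\cite{br2} and even analytic~\cite{sv}, and a gradient flow has been constructed in~\cite{kssm}. Nevertheless, to our knowledge, the global minimizer has not been identified for these energies, nor for any other pair $p\ne q$. Off the diagonal the integrand is no longer constant on circles, and $\kappa^q$ is multiplied by a singular weight that itself depends on the curve.

We solve this problem in the range
\begin{equation}\label{eq:range}
 q\ge2,\qquad \s=p-q\in(0,\tfrac23),
\end{equation}
which contains~\eqref{eq:nondeg}; see Figure~\ref{fig:range}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2cm,y=2.7cm]
 \fill[gray!25] (2,0) rectangle (4.5,0.6667);
 \draw[->] (1,0)--(4.7,0) node[right]{$q$};
 \draw[->] (1,-0.35)--(1,0.85) node[left]{$\s$};
 \draw[red] (1,0.6667)--(4.5,0.6667);
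 \draw[dashed] (1,0.6667)--(4,-0.3333);
 \draw[blue,very thick] (2,0)--(4.5,0);
 \draw[ultra thick] (2,0.3333)--(2,0.6667);
 \node[below] at (2,0) {$2$};
 \node[below] at (3,0) {$3$};
 \node[left] at (1,0) {$0$};
 \node[left] at (1,0.6667) {$2/3$};
\end{tikzpicture}
\caption{Theorem~\ref{thm:min} covers the grey half-strip. The blue line is the classical family $\mathcal M_p$ treated in~\cite{ds}, and the black bar is~\eqref{eq:nondeg}. The sub-critical range lies between the dashed line and the red line. On and above the red line, circles have infinite energy.}
\label{fig:range}
\end{figure}

\begin{theorem}[Circles are the unique minimizers]\label{thm:min}
Assume~\eqref{eq:range}. Every rectifiable Jordan curve $\g$ of length $L$ in $\R^d$, $d\ge2$, satisfies
\[
 \M(\g)\ \ge\ \frac{(2\pi)^3}{2^q}\,
 \frac{\Gamma(1-\frac{3\s}2)}{\Gamma(1-\frac\s2)^3}
 \Big(\frac L{2\pi}\Big)^{3+2q-3p},
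\]
with equality if and only if $\g$ is a round circle.
\end{theorem}

For $q=2$ no further case is left. The endpoint $p=2$ in the next statement is the result of~\cite{ds}.

\begin{corollary}[The case $q=2$]\label{cor:q2}
Let $p>0$. The round circle is the unique minimizer of $\M[p,2]$ among embedded closed $C^1$-curves of given length if and only if $2\le p<\frac83$.
\end{corollary}

We obtain Theorem~\ref{thm:min} from a quantitative statement. Let $\TT=\R/2\pi\Z$ and $\|f\|_{W^{\alpha,2}}^2=\sum_{k\in\Z}(1+k^2)^\alpha|\hat f_k|^2$, where $\hat f_k$ are the Fourier coefficients of $f$.

\begin{theorem}[Stability]\label{thm:stab}
Assume~\eqref{eq:range}, and let $\g:\TT\to\R^d$ be injective and parametrized by arc-length. Then there is an arc-length parametrized round circle $\g_\circ:\TT\to\R^d$ of radius one such that
\[
 \|\g-\g_\circ\|_{W^{1+3\s/2,\,2}}^2\le C_\s\bigg(\frac{\M(\g)}{\M(\g_\circ)}-1\bigg),
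\]
where $C_\s$ depends only on $\s$.
\end{theorem}

No initial regularity beyond rectifiability is needed. For~\eqref{eq:nondeg} we have $1+\frac{3\s}2=\frac{3p-2}2-1$, so the left-hand side is the norm of the energy space. In particular, these energies distinguish the unknot.

\begin{corollary}[Unknot detection]\label{cor:unknot}
For $\s\in(\frac13,\frac23)$ there is $\eps_\s>0$ with the following property. If $q\ge2$, $p=q+\s$, and a rectifiable Jordan curve in $\R^3$ has less than $1+\eps_\s$ times the energy of a circle of the same length, then it is unknotted.
\end{corollary}

The proof builds on the central idea of~\cite{br1}. For $q=2$ the numerator of the tangent-point integrand is the squared distance from a point to a line. Blatt and Reiter replace it by $|\g(u+w)-\g(u)-w\g'(u)|^2$ and freeze the denominator at its value on a straight line. This yields a quadratic form $Q$ that is diagonal in Fourier space, and the remainder is of lower order. We do the same with the altitudes of a triangle. As we want a sharp constant, we freeze at the circle, and we replace the remainder estimate by one-sided inequalities that are equalities on the circle.

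In Section~\ref{sect:frozen} we freeze the weight $(\ell_1\ell_2\ell_3)^{-\s}$ and bound the resulting energy from below by a quadratic form. The error made by freezing is controlled by our version of $Q$, which is studied in Section~\ref{sect:Q}. Both forms have order $2+3\s$, so their symbols have to be compared at every frequency. This is done in Section~\ref{sect:symbols}, and the theorems follow in Section~\ref{sect:proof}. Appendix~\ref{sect:riesz} collects facts on the Fourier coefficients of the weight.

Two ingredients of Section~\ref{sect:frozen} are classical for constant weights. The first is the symmetrization identity of Melnikov~\cite{melnikov}, see also Melnikov and Verdera~\cite{mv}, with the diagonal term computed by Tolsa and Verdera~\cite{tv}. The second is to test the Cauchy kernel against the position vector, as in Voiculescu's free Cram\'er--Rao inequality~\cite{voiculescu}.

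\begin{remark}[Remaining parameters]
We do not treat $q<2$ or $p<q$. Our reduction to the quadratic case needs $q\ge2$, and the frozen kernel fails to be positive definite for $\s<0$.
\end{remark}

We finish with some notation. As $\M$ is homogeneous of degree $3+2q-3p$, it suffices to consider the class $\J$ of injective Lipschitz maps $\g:\TT\to\R^d$, $d\ge2$, with $|\g'|=1$ a.\,e. These satisfy
\begin{equation}\label{eq:parseval}
 \sum_{k\in\Z}k^2|\hat\g_k|^2=1.
\end{equation}
Brackets $\av\cdot$ denote the \emph{mean value} over all variables ranging in $\TT$. For distinct $u_1,u_2,u_3\in\TT$, the triangle with vertices $\g(u_i)$ has the side $\ell_i$ opposite to $\g(u_i)$ and the corresponding altitude $h_i=2A/\ell_i$. The same quantities for the unit circle $u\mapsto e^{\ii u}$ are called $\mathring\ell_i$ and $\mathring h_i$. Since chords are shorter than arcs,
\begin{equation}\label{eq:rho}
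 0<\rho:=\frac{\ell_1\ell_2\ell_3}{\mathring\ell_1\mathring\ell_2\mathring\ell_3}\le\Big(\frac\pi2\Big)^3 .
\end{equation}
To an even integrable kernel $g\ge0$ on $\TT$ we associate
\[
 c_n:=\hat g_n,\qquad \omega:=g(u_1-u_2)\,g(u_2-u_3)\,g(u_3-u_1),\qquad Z:=\av\omega .
\]
The \emph{Riesz kernel} is the multiple of $|2\sin\frac x2|^{-\s}$ with $c_0=1$. For this kernel $Z$ is finite exactly if $\s<\frac23$, and then
\begin{equation}\label{eq:ratio}
 \frac{\M(\g)}{\M(\g_\circ)}=\frac1Z\av{\omega\,\kappa^q\rho^{-\s}}
\end{equation}
for every $\g\in\J$ and every unit circle $\g_\circ$.

\section{Frozen weights}\label{sect:frozen}

In this section we drop the factor $\rho^{-\s}$ from~\eqref{eq:ratio} and prove a sharp lower bound for $\av{\omega\kappa^2}$. We first explain the lower limit for $p$ in Corollary~\ref{cor:q2}.

\begin{remark}[No minimizer for $q=2$ and $0<p<2$]\label{rem:thin}
Take a smooth convex plane curve of length $2\pi$ in a strip of width $\delta$. If $\ell_1\le\ell_2\le\ell_3$, then $h_3\le\min(\delta,\ell_1)$ and $\ell_2\ge\ell_3/2$. So the integrand of $\M[p,2]$ is at most $2^p\delta^{2-p}\ell_3^{2-2p}$. By convexity, the triples with $\ell_3\le R$ have measure $O(R^2)$, uniformly in $\delta$. Hence the energy is $O(\delta^{2-p})$, and its infimum is zero.
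\end{remark}

We will approximate the Riesz kernel by smooth ones. Call an even kernel $g\ge0$ \emph{admissible} if the sequence $(c_n)_{n\ge0}$ is positive, decreasing, convex, and decays exponentially. For $n\in\Z$ put
\[
 \Lambda_n:=\av{g(x)\,\frac{\sin(n-\frac12)x}{\sin\frac x2}},\qquad b_n:=c_n+c_{n-1}.
\]
Then $\Lambda_n=\sum_{|j|<n}c_j$ for $n\ge1$, and for all $n\in\Z$
\begin{equation}\label{eq:sym}
 \Lambda_{n+1}-\Lambda_n=2c_n,\qquad \Lambda_{1-n}=-\Lambda_n,\qquad b_{1-n}=b_n .
\end{equation}
Let $T_n:=\sum_{j=1}^nb_j\Lambda_j^2$ for $n\ge0$ and $T:=\lim T_n$. We have $Z=\sum_{n\in\Z}c_n^3$ and $\Lambda_n\to\pm g(0)$ as $n\to\pm\infty$. Summing $\Lambda_{n+1}^3-\Lambda_n^3=3c_n(\Lambda_n^2+\Lambda_{n+1}^2)-4c_n^3$ over $\Z$ therefore gives
\begin{equation}\label{eq:Z}
 Z=\tfrac32T-\tfrac12g(0)^3 .
\end{equation}

Next we define, for $n\in\Z$ and $k\ge1$,
\[
 C_{k,n}:=c_n+c_{n-k},\qquad S_{k,n}:=\sum_{j=n-k+1}^n\Lambda_j,\qquad Y_{k,n}:=\sum_{j=n-k+1}^nb_j\Lambda_j ;
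\]
the first definition is also used for $k\le0$. Replacing $n$ by $k-n$ preserves $C_{k,n}$ and changes the signs of $S_{k,n}$ and $Y_{k,n}$. For $n>k/2$ we always write $m:=|n-k|<n$ and often omit the indices. By~\eqref{eq:sym},
\begin{equation}\label{eq:window}
 C=c_m+c_n,\qquad S=\sum_{j=m+1}^n\Lambda_j,\qquad Y=\sum_{j=m+1}^nb_j\Lambda_j .
\end{equation}
The two symbols that govern the problem are
\begin{equation}\label{eq:WU}
 W_k:=\frac32\bigg(k^2T-\sum_{n>k/2}\frac{Y^2}{C}\bigg),\qquad
 U_k:=\frac32\sum_{n>k/2}\frac{(CS-Y)^2}{C}.
\end{equation}
Both vanish for $k=1$. We extend them evenly to $k\in\Z$, with $W_0=U_0=0$.

\begin{proposition}[Lower bound for frozen weights]\label{prop:frozen}
Let $g$ be admissible and $\g\in\J$. Then
\begin{equation}\label{eq:frozen}
 \av{\omega\kappa^2}\ge Z+\sum_{k\in\Z}W_k|\hat\g_k|^2,
\end{equation}
and for $k\ge1$
\begin{equation}\label{eq:Wlow}
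 W_k\ge3\sum_{j=1}^{k-1}(k-j)T_j .
\end{equation}
\end{proposition}

The proof needs two lemmas. Convexity enters through the first one.

\begin{lemma}[Convex coefficients]\label{lem:window}
If $(c_n)_{n\ge0}$ is positive, decreasing, and convex, then the quantities~\eqref{eq:window} satisfy
\[
 Y^2\le(n-m)\,C\,(T_n-T_m),\qquad 0\le CS-Y\le(c_m-c_n)S .
\]
\end{lemma}

\begin{proof}
By convexity,
\[
 \beta:=\sum_{j=m+1}^nb_j=\sum_{j=1}^{n-m}(c_{m+j}+c_{n-j})\le(n-m)C.
\]
The Cauchy--Schwarz inequality gives $Y^2\le\beta(T_n-T_m)$, which proves the first claim. As $b_j$ decreases and $\Lambda_j$ increases, Chebyshev's sum inequality gives $(n-m)Y\le\beta S$, so $Y\le CS$. Finally, $b_j\ge2c_n$ implies $Y\ge2c_nS$.
\end{proof}

Let $F:\TT^2\to\R^d$ be bounded, measurable, and antisymmetric. Denote by $F_{k,n}$ its Fourier coefficient with respect to $e^{\ii((k-n)u+nv)}$. Since $F_{k,k-n}=-F_{k,n}$,
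\begin{equation}\label{eq:norm}
 \av{F(u_1,u_2)\cdot F(u_1,u_3)\,g(u_2-u_3)}=\frac12\sum_{k,n\in\Z}C_{k,n}|F_{k,n}|^2=:\|F\|_g^2 .
\end{equation}
The sum defines a Hilbert norm on arrays $(F_{k,n})$, with real scalar product $(\cdot,\cdot)_g$. If $f$ is a bounded even function, then
\begin{equation}\label{eq:coeff}
 f(u-v)\big(\g(v)-\g(u)\big)\quad\text{has the coefficients}\quad(\hat f_{n-k}-\hat f_n)\,\hat\g_k .
\end{equation}

\begin{lemma}[Symmetrization]\label{lem:melnikov}
Let $g$ be admissible and $\g\in\J$. For $N\ge1$ let $E=E_N$ be the closed set of all $u\in\TT$ with $\operatorname{dist}_\TT(u,v)\le N|\g(u)-\g(v)|$ for every $v\in\TT$, and put
\[
 F^\eps(u,v):=\one_E(u)\one_E(v)\,g(u-v)\,\frac{\g(v)-\g(u)}{|\g(v)-\g(u)|^2+\eps^2}.
\]
Then
\[
 \lim_{\eps\searrow0}6\|F^\eps\|_g^2=\av{\one_{E^3}\,\omega\kappa^2}+\tfrac12g(0)^3\av{\one_E}.
\]
\end{lemma}

\begin{proof}
The two edge vectors issuing from $\g(u_1)$ have the scalar product $\frac12(\ell_2^2+\ell_3^2-\ell_1^2)$. Heron's formula reads $16A^2=\sum_{\rm cyc}\ell_1^2(\ell_2^2+\ell_3^2-\ell_1^2)$. Symmetrizing the left-hand side of~\eqref{eq:norm} thus gives
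\[
 6\|F^\eps\|_g^2=\av{\one_{E^3}\,\omega\,\frac{16A^2+3\eps^2\ell_1^2}{(\ell_1^2+\eps^2)(\ell_2^2+\eps^2)(\ell_3^2+\eps^2)}}.
\]
The part containing $16A^2$ increases to $\av{\one_{E^3}\omega\kappa^2}$. In the other part we substitute $u_2=u_1+\eps x$ and $u_3=u_1+\eps z$ with $|x|,|z|\le\pi/\eps$. The new integrand is bounded by a constant times $(1+x^2/N^2)^{-1}(1+z^2/N^2)^{-1}$. Almost every $u_1\in E$ is a density point of $E$ at which $\g$ has a derivative of length one. By dominated convergence this part tends to
\[
 \frac{3g(0)^3\av{\one_E}}{(2\pi)^2}\iint_{\R^2}\frac{(x-z)^2\dd x\dd z}{(1+x^2)(1+z^2)(1+(x-z)^2)} .
\]
By the semigroup property of the Poisson kernel, the integral equals $\pi^2-\frac{\pi^2}3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frozen}]
Lemma~\ref{lem:window} yields
\begin{align*}
 \sum_{n>k/2}\frac{Y^2}C
 &\le k\sum_{n\ge k}(T_n-T_{n-k})+\sum_{k/2<n<k}(2n-k)(T_n-T_{k-n})\\
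 &=k^2T-k\sum_{j=1}^{k-1}T_j+\sum_{j=1}^{k-1}(2j-k)T_j ,
\end{align*}
which is~\eqref{eq:Wlow}. In particular, $0\le W_k\le\frac32k^2T$.

We now construct an array $G$, linear in $\g$, whose scalar product with $F^\eps$ does not depend on $\g$ in the limit. Let $y$ be the smooth even function with $\hat y_n=\sum_{j>|n|}b_j\Lambda_j$. Then $\hat y_{n-1}-\hat y_n=b_n\Lambda_n$ for all $n\in\Z$, and $\av{gy}=\sum_nc_n\hat y_n=T$. Put
\[
 H(u,v):=y(u-v)\big(\g(v)-\g(u)\big),\qquad G_{k,n}:=\frac{H_{k,n}}{2C_{k,n}} .
\]
By~\eqref{eq:coeff} we have $H_{0,n}=0$ and $H_{k,n}=Y_{k,n}\hat\g_k=\overline{H_{-k,-n}}$ for $k\ge1$. Together with~\eqref{eq:WU} and~\eqref{eq:parseval} this gives
\[
 6\|G\|_g^2=\sum_{k\in\Z}\big(\tfrac32k^2T-W_k\big)|\hat\g_k|^2=\tfrac32T-\sum_{k\in\Z}W_k|\hat\g_k|^2 .
\]
Moreover,
\[
 (F^\eps,G)_g=\tfrac14\av{F^\eps\cdot H}\ \longrightarrow\ \tfrac14\av{\one_{E\times E}\,(gy)(u-v)}\qquad\text{as }\eps\searrow0 .
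\]
Expanding $\|F^\eps-G\|_g^2$ and using Lemma~\ref{lem:melnikov}, we arrive at
\begin{multline}\label{eq:identity}
 \av{\one_{E^3}\,\omega\kappa^2}+\tfrac12g(0)^3\av{\one_E}\\
 =3\av{\one_{E\times E}\,(gy)(u-v)}-\tfrac32T+\sum_{k\in\Z}W_k|\hat\g_k|^2+6\lim_{\eps\searrow0}\|F^\eps-G\|_g^2 .
\end{multline}
As $\g$ is injective, every point at which it has a derivative of length one lies in some $E_N$. So these sets increase to a set of full measure. We drop the last term of~\eqref{eq:identity}, let $N\to\infty$, and use~\eqref{eq:Z} to obtain~\eqref{eq:frozen}.
\end{proof}

\section{The quadratic form}\label{sect:Q}

To restore the factor $\rho^{-\s}$ we need an \emph{upper} bound for $\kappa^2$ times a positive power of $\rho$. The right power is $\frac43$, because $8h_1h_2h_3=\kappa^3(\ell_1\ell_2\ell_3)^2$ and hence
\begin{equation}\label{eq:heights}
 \kappa^2\rho^{4/3}=\prod_{i=1}^3\big(h_i/\mathring h_i\big)^{2/3}.
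\end{equation}
Let $\vartheta e^{\ii u_2}+(1-\vartheta)e^{\ii u_3}$, $\vartheta\in\R$, be the foot of the altitude from $e^{\ii u_1}$ in the triangle on the unit circle. Define
\[
 L_1f:=\frac{f(u_1)-\vartheta f(u_2)-(1-\vartheta)f(u_3)}{\mathring h_1},\qquad Q(f):=\av{\omega\,|L_1f|^2},
\]
and define $L_2,L_3$ by cyclic permutation. If $u_1=u+w$ and $u_2,u_3\to u$, the numerator of $L_1f$ tends to $f(u+w)-f(u)-f'(u)\sin w$ for smooth $f$. So $Q$ is a three-point version of the form in~\cite[Sect.~4]{br1}.

The coefficients of $L_1$ depend only on differences of the $u_i$. By Parseval's identity and Tonelli's theorem,
\[
 Q(f)=\sum_{k\in\Z}Q_k|\hat f_k|^2,\qquad Q_k:=Q(e_k)\in[0,\infty],\qquad e_k(u):=e^{\ii ku}.
\]
Here $Q_0=0$, $Q_1=Z$, and $Q_{-k}=Q_k$. The point $\vartheta\g(u_2)+(1-\vartheta)\g(u_3)$ lies on the line through $\g(u_2)$ and $\g(u_3)$, so $h_1/\mathring h_1\le|L_1\g|$. From~\eqref{eq:heights}, the inequality of arithmetic and geometric means, and the symmetry of $\omega$ we get, for every kernel $g$ and every $\g\in\J$,
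\begin{equation}\label{eq:upper}
 \av{\omega\,\kappa^2\rho^{4/3}}\le Q(\g).
\end{equation}

\begin{proposition}[Symbol of $Q$]\label{prop:Q}
If $g$ is admissible, then $Q_k\le k^2Z+W_k+U_k$ for all $k\in\Z$.
\end{proposition}

\begin{proof}
Fix $k\ge2$. For $0<\tau<1/(2k^2)$ consider
\[
 \g(u)=\big(\sqrt{1-\tau k^2}\,e^{\ii u},\ \sqrt\tau\,e^{\ii ku}\big)\in\mathbb C^2=\R^4 .
\]
This curve lies in $\J$. It contains only the frequencies $\pm1$ and $\pm k$, and $|\hat\g_k|^2+|\hat\g_{-k}|^2=\tau$. Its chords are given by
\[
 |\g(u+x)-\g(u)|^2=4\sin^2\tfrac x2\,\big(1-\tau\phi(x)\big),\qquad
 \phi(x):=k^2-\frac{\sin^2\frac{kx}2}{\sin^2\frac x2}\in[0,k^2].
\]
We compute $\av{\omega\kappa^2}$ to first order in $\tau$ in two ways. Constants may depend on $g$ and $k$.

As $\g$ is bi-Lipschitz, we can take $E=\TT$ in~\eqref{eq:identity}, which becomes
\[
 \av{\omega\kappa^2}=Z+\tau W_k+6\lim_{\eps\searrow0}\|F^\eps-G\|_g^2 .
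\]
Now $F^\eps$ has the form~\eqref{eq:coeff} with $f=g/\big(4\sin^2\frac x2\,(1-\tau\phi)+\eps^2\big)$. The difference
\[
 \hat f_{n-1}-\hat f_n=\av{2f(x)\sin\tfrac x2\,\sin(n-\tfrac12)x}
\]
is bounded in modulus by $|2n-1|\max g$. As $\eps\searrow0$ it tends to $\frac12\Lambda_n+O(\tau|2n-1|)$. So for $j\in\{1,k\}$
\[
 \lim_{\eps\searrow0}(F^\eps-G)_{j,n}=\frac12\Big(S_{j,n}-\frac{Y_{j,n}}{C_{j,n}}+O\big(\tau(1+|n|)\big)\Big)\hat\g_j .
\]
The coefficients for $-j$ are obtained by conjugation, and all others vanish. Note that $S_{1,n}=Y_{1,n}/C_{1,n}$. Since $C_{j,n}$ decays exponentially in $|n|$, dominated convergence gives
\begin{equation}\label{eq:helix}
 \av{\omega\kappa^2}=Z+\tau(W_k+U_k)+O(\tau^2).
\end{equation}

On the other hand, $h_1^2$ is the minimum over $\theta\in\R$ of
\[
 (1-\tau k^2)\big|e^{\ii u_1}-\theta e^{\ii u_2}-(1-\theta)e^{\ii u_3}\big|^2
 +\tau\big|e^{\ii ku_1}-\theta e^{\ii ku_2}-(1-\theta)e^{\ii ku_3}\big|^2 .
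\]
For $\tau=0$ this quadratic polynomial has a non-degenerate minimum at $\theta=\vartheta$. Therefore, for each fixed triple,
\[
 h_i^2/\mathring h_i^2\ge1-\tau k^2,\qquad h_i^2/\mathring h_i^2=1+\tau\big(|L_ie_k|^2-k^2\big)+O(\tau^2).
\]
As $\rho\le1$ on this curve, \eqref{eq:heights} shows that $(\kappa^2-1)/\tau\ge-k^2$ and
\[
 \liminf_{\tau\searrow0}\frac{\kappa^2-1}\tau\ge\frac13\sum_{i=1}^3|L_ie_k|^2-k^2 .
\]
Fatou's lemma and~\eqref{eq:helix} now give $Q_k-k^2Z\le W_k+U_k$.
\end{proof}

\section{Comparison of symbols}\label{sect:symbols}

From now on $g$ is the Riesz kernel with $\s\in(0,\frac23)$. It is not admissible, and $T=\infty$. The quantities $\Lambda_n$, $b_n$, $T_n$, and $U_k$ are still defined by the same formulas. Our aim is to compare $U_k$ with the right-hand side of~\eqref{eq:Wlow}.

\begin{proposition}[Symbol inequality]\label{prop:symbols}
There is $\delta_\s>0$ such that
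\[
 3\sum_{j=1}^{k-1}(k-j)T_j-\frac{3\s}4U_k\ge\delta_\s k^{2+3\s}\qquad\text{for all }k\ge2 .
\]
\end{proposition}

We estimate the two terms separately. Put
\[
 \nu:=\tfrac k2,\qquad x_n:=n-\tfrac12,\qquad \mu_n:=\tfrac12(\Lambda_n+\Lambda_{n+1}).
\]
Lemma~\ref{lem:riesz} provides the following facts. The sequence $(c_n)_{n\ge0}$ is positive, decreasing, and log-convex, and $(1/c_n)_{n\ge0}$ is concave. We have $\mu_n=2nc_n/\s$ for $n\ge0$. For $n\ge1$ and a constant $P=P(\s)>0$,
\begin{gather}
 b_n\ge\frac{\s\Lambda_n}{x_n},\qquad b_1>\frac98\cdot\frac{\s\Lambda_1}{x_1},\qquad
 \frac1{c_{n-1}}+\frac1{c_n}=\frac{4x_n}{\s\Lambda_n},\label{eq:b}\\
 \Lambda_n\ge Px_n^\s,\qquad \mu_n\le Pn^\s.\label{eq:P}
\end{gather}

\begin{lemma}[Upper bound]\label{lem:U}
For $k\ge2$ we have $U_k\le\frac32(1-\s)P^3k^2\nu^{3\s}$.
\end{lemma}

\begin{proof}
Let $n>\nu$, $m=|n-k|$, and $M:=\frac{m+n}2=\max(\nu,n-\nu)$.

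\emph{Step 1.} By~\eqref{eq:sym} we have $b_j=\mu_j-\mu_{j-1}$, and $\mu_j+\mu_{j-1}=2\Lambda_j+c_j-c_{j-1}\le2\Lambda_j$ for $j\ge1$. With $\beta=\sum_{j=m+1}^nb_j=\mu_n-\mu_m$ it follows that
\[
 Y\ge\tfrac12(\mu_n^2-\mu_m^2)=\frac\beta\s\,(nc_n+mc_m).
\]
By~\eqref{eq:b} and Chebyshev's sum inequality, $\s S\le\sum_{j=m+1}^nx_jb_j\le M\beta$. Hence $Y\ge S(nc_n+mc_m)/M$, which means
\begin{equation}\label{eq:step1}
 CS-Y\le\frac{n-m}{n+m}\,S\,(c_m-c_n).
\end{equation}

\emph{Step 2.} Let $n\ge k$, so that $n-m=k$. The sequence $(\Lambda_j)_{j\ge1}$ is concave, whence $\frac12(\Lambda_{m+1}+\Lambda_n)\le S/k$. Using~\eqref{eq:P} and Jensen's inequality we find
\[
 \frac{k-1}k\,S\le S-\frac{\Lambda_{m+1}+\Lambda_n}2=\sum_{j=m+1}^{n-1}\mu_j\le(k-1)PM^\s .
\]
So $\frac{n-m}{n+m}S\le\frac\nu MkPM^\s\le kP\nu^\s$. For $\nu<n<k$ the last bound holds as well, because then $S\le S_{k,k}\le kP\nu^\s$. Since $CS-Y\ge0$ by Lemma~\ref{lem:window}, we infer from~\eqref{eq:step1} that
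\[
 U_k\le\tfrac32k^2P^2\nu^{2\s}\sum_{n>\nu}J_n,\qquad
 J_n:=\frac{(c_m-c_n)^2}{c_m+c_n}=c_m+c_n-\frac4{1/c_m+1/c_n}.
\]
It remains to prove $\sum_{n>\nu}J_n\le(1-\s)P\nu^\s$.

\emph{Step 3: even $k$.} Concavity of $(1/c_n)$ gives $J_n\le c_m+c_n-2c_M$. Therefore
\begin{align*}
 \sum_{n>\nu}J_n
 &\le\sum_{\nu<n<k}(c_{k-n}+c_n-2c_\nu)+\sum_{m\ge0}(c_m+c_{m+k}-2c_{m+\nu})\\
 &=\Lambda_\nu-(2\nu-1)c_\nu=(1-\s)\mu_\nu\le(1-\s)P\nu^\s .
\end{align*}

\emph{Step 4: odd $k$.} Now $M=x_j$ for some $j\ge1$. Concavity, \eqref{eq:b}, and~\eqref{eq:P} give
\[
 \frac1{c_m}+\frac1{c_n}\le\frac1{c_{j-1}}+\frac1{c_j}\le\frac{4M^{1-\s}}{\s P},
\]
so $J_n\le c_m+c_n-\s PM^{\s-1}$. For $N>k$ we have
\[
 \sum_{\nu<n\le N}(c_m+c_n)=\sum_{j=-N}^{N-k}c_j\le\mu_{N+1}\le P(N+1)^\s .
\]
The trapezoidal rule for the convex function $x^{\s-1}$ shows that
\[
 \s\sum_{\nu<n\le N}M^{\s-1}=\s(\nu-\tfrac12)\nu^{\s-1}+\s\sum_{n=k}^N(n-\nu)^{\s-1}\ge\s\nu^\s+(N-\nu)^\s-\nu^\s .
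\]
As $(N+1)^\s-(N-\nu)^\s\to0$ for $N\to\infty$, the claim follows.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:T}
For $k\ge2$ we have
\[
 3\sum_{j=1}^{k-1}(k-j)T_j>\s(1-\s)P^3\nu^{3\s}\Big(\frac98k^2+\frac3{40}(k^2-4)\Big).
\]
\end{lemma}

\begin{proof}
Let $a:=3\s-1\in(-1,1)$. We first show that
\begin{equation}\label{eq:powersum}
 \sum_{n=1}^jx_n^a\ge\tfrac43(1-\s)j^{3\s}\qquad\text{for all }j\ge1 .
\end{equation}
If $a\ge0$, then $x^a$ is concave, so the sum is at least $\int_0^jx^a\dd x=j^{3\s}/(3\s)$. This suffices because $4\s(1-\s)\le1$. If $a<0$, Jensen's inequality bounds the sum from below by $2^{-a}j^{3\s}$, and $2^{-a}\ge1-a\log2\ge\frac89-\frac49a=\frac43(1-\s)$.

By~\eqref{eq:b} and~\eqref{eq:P} we have $b_n\Lambda_n^2\ge\s P^3x_n^a$ and $b_1\Lambda_1^2>\frac98\s P^3x_1^a$. Applying~\eqref{eq:powersum} for $j$ and for $1$, we get
\begin{equation}\label{eq:Tj}
 T_j>\tfrac43\s(1-\s)P^3\big(j^{3\s}+\tfrac18\big).
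\end{equation}

Next we note that
\begin{equation}\label{eq:binom}
 \tfrac12\big((1+\xi)^a+(1-\xi)^a\big)\ge1-\tfrac12\xi^2\qquad\text{for }|\xi|<1 .
\end{equation}
For $a\le0$ this follows from convexity. For $a>0$ the coefficients $\binom a{2n}$, $n\ge1$, of the binomial series are negative and add up to $2^{a-1}-1\ge-\frac12$.

Put $\xi_j:=j/\nu-1$, so that $\xi_{k-j}=-\xi_j$. We have
\[
 \sum_{j=1}^{k-1}j(k-j)=\frac{k(k^2-1)}6,\qquad
 \sum_{j=1}^{k-1}j(k-j)\xi_j^2=\frac{k(k^2-1)}6\cdot\frac{k^2-4}{5k^2}.
\]
Pairing $j$ with $k-j$ and using~\eqref{eq:binom}, we obtain
\begin{align*}
 \sum_{j=1}^{k-1}(k-j)j^{3\s}&=\nu^a\sum_{j=1}^{k-1}j(k-j)(1+\xi_j)^a
 \ge\nu^{3\s}\,\frac{k^2-1}3\Big(1-\frac{k^2-4}{10k^2}\Big)\\
 &=\nu^{3\s}\Big(\frac3{10}k^2-\frac16-\frac2{15k^2}\Big)\ge\nu^{3\s}\Big(\frac3{10}k^2-\frac15\Big).
\end{align*}
Moreover, $\sum_{j=1}^{k-1}(k-j)\ge\nu^2\ge\nu^{3\s}$. So~\eqref{eq:Tj} gives
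\[
 3\sum_{j=1}^{k-1}(k-j)T_j>4\s(1-\s)P^3\nu^{3\s}\Big(\frac3{10}k^2-\frac3{40}\Big),
\]
and $4\big(\frac3{10}k^2-\frac3{40}\big)=\frac98k^2+\frac3{40}(k^2-4)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:symbols}]
By Lemmas~\ref{lem:U} and~\ref{lem:T}, the left-hand side is strictly larger than $\frac3{40}\s(1-\s)P^3\nu^{3\s}(k^2-4)$. So it is positive for $k=2$, and at least a fixed positive multiple of $k^{2+3\s}$ for $k\ge3$.
\end{proof}

\section{Minimality and stability}\label{sect:proof}

We now pass from admissible kernels to the Riesz kernel and restore the true weight.

\begin{proposition}[The quadratic inequality]\label{prop:main}
Let $g$ be the Riesz kernel with $\s\in(0,\frac23)$. For $\g\in\J$ and $t\in[0,\s]$,
\[
 \av{\omega\,\kappa^2\rho^{-t}}\ge Z+\delta_\s\sum_{|k|\ge2}|k|^{2+3\s}|\hat\g_k|^2 .
\]
\end{proposition}

\begin{proof}
We may assume that the left-hand side is finite. Then $\av{\omega\kappa^2}<\infty$ by~\eqref{eq:rho}.

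For $r\in(0,1)$ let $g^{(r)}\ge0$ be the Poisson integral of $g$. We mark the associated quantities by the same superscript. The coefficients $c_n^{(r)}=r^{|n|}c_n$ are decreasing and log-convex for $n\ge0$, so $g^{(r)}$ is admissible. As $r\nearrow1$ we have $g^{(r)}\to g$ away from $0$. Furthermore, $g^{(r)}$ is bounded by the Hardy--Littlewood maximal function of $g$, which is at most a constant times $g$ because $\s<1$. Hence
\[
 \av{\omega^{(r)}\kappa^2}\to\av{\omega\kappa^2},\qquad Z^{(r)}\to Z,\qquad T_j^{(r)}\to T_j .
\]

We claim that also $U_k^{(r)}\to U_k$ for each $k\ge1$. The series in~\eqref{eq:WU} converges termwise. Let $n=m+k$ with $m\ge1$. Then $1-c_n/c_m\le k/m$ by~\eqref{eq:quot}. By Lemma~\ref{lem:window}, the corresponding term is at most
\[
 r^mc_m\Big(1-r^k\frac{c_n}{c_m}\Big)^2k^2\Lambda_n^2
 \le k^4c_m\Lambda_n^2\;r^m\Big(1-r+\frac1m\Big)^2 .
\]
Since $r^m(1-r)^2\le4/m^2$, the bounds~\eqref{eq:P} show that this is $O(m^{3\s-3})$, uniformly in $r$. As $\s<\frac23$, the claim follows by dominated convergence.

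Define $W_k:=\liminf_{r\nearrow1}W_k^{(r)}\in[0,\infty]$, with the convention $\infty\cdot0=0$. Propositions~\ref{prop:frozen} and~\ref{prop:Q} and Fatou's lemma show that~\eqref{eq:frozen}, \eqref{eq:Wlow}, and $Q_k\le k^2Z+W_k+U_k$ hold for the Riesz kernel. In particular, $\mathcal W:=\sum_kW_k|\hat\g_k|^2$ is finite. By Proposition~\ref{prop:symbols}, so is $\mathcal U:=\sum_kU_k|\hat\g_k|^2$. Using~\eqref{eq:upper} and~\eqref{eq:parseval} we get
\[
 \av{\omega\kappa^2}\ge Z+\mathcal W,\qquad \av{\omega\,\kappa^2\rho^{4/3}}\le Z+\mathcal W+\mathcal U .
\]
Convexity of $x\mapsto x^{-3t/4}$ gives $\rho^{-t}\ge1+\frac{3t}4-\frac{3t}4\rho^{4/3}$. Therefore
\[
 \av{\omega\,\kappa^2\rho^{-t}}\ge\Big(1+\frac{3t}4\Big)(Z+\mathcal W)-\frac{3t}4(Z+\mathcal W+\mathcal U)
 \ge Z+\mathcal W-\frac{3\s}4\,\mathcal U .
\]
We conclude by~\eqref{eq:Wlow} and Proposition~\ref{prop:symbols}.
\end{proof}

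\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Put $t:=2\s/q\le\s$. By~\eqref{eq:ratio}, Jensen's inequality, and Proposition~\ref{prop:main},
\begin{equation}\label{eq:high}
 \frac{\M(\g)}{\M(\g_\circ)}\ge\Big(\frac1Z\av{\omega\,\kappa^2\rho^{-t}}\Big)^{q/2}
 \ge1+\frac{\delta_\s}Z\sum_{|k|\ge2}|k|^{2+3\s}|\hat\g_k|^2 .
\end{equation}

The frequencies $\pm1$ are controlled by the arc-length condition. Write $\g=\hat\g_0+B\zeta+\eta$, where $\zeta(u)=(\cos u,\sin u)$, $B\in\R^{d\times2}$, and $\eta$ contains the frequencies $|k|\ge2$. The singular values of $B$ satisfy $\lambda_1^2+\lambda_2^2\le2$ by~\eqref{eq:parseval}. Since $|\g'|=1$, we have $\big||B\zeta'|^2-1\big|\le(1+\sqrt2)|\eta'|$ a.\,e. Hence
\[
 6\av{|\eta'|^2}\ge\av{\big((\lambda_1^2-1)\cos^2u+(\lambda_2^2-1)\sin^2u\big)^2}
 \ge\frac14\sum_{i=1}^2(\lambda_i^2-1)^2 .
\]
Take a polar decomposition $B=O\sqrt{B^{\mathsf T}B}$ with a linear isometry $O:\R^2\to\R^d$. Then
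\[
 |B-O|^2=\sum_{i=1}^2(\lambda_i-1)^2\le24\av{|\eta'|^2}.
\]
The circle $\g_\circ:=\hat\g_0+O\zeta$ satisfies $\g-\g_\circ=(B-O)\zeta+\eta$, and the claim follows from~\eqref{eq:high}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
By scaling and Theorem~\ref{thm:stab}, the minimizers are exactly the round circles. Their energy is obtained from~\eqref{eq:intM} and Dyson's integral (see~\cite{fw}),
\[
 \av{(\mathring\ell_1\mathring\ell_2\mathring\ell_3)^{-\s}}=\frac{\Gamma(1-\frac{3\s}2)}{\Gamma(1-\frac\s2)^3},\qquad \s<\tfrac23 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:q2}]
For $p<2$ see Remark~\ref{rem:thin}. For $p\ge\frac83$ the circle has infinite energy. The range $2<p<\frac83$ is covered by Theorem~\ref{thm:min}, and the case $p=2$ is due to~\cite{ds}. (It can also be recovered from Proposition~\ref{prop:frozen} by taking $c_n=r^{|n|}$ and letting $r\searrow0$.)
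\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unknot}]
For $\s>\frac13$ the space $W^{1+3\s/2,2}$ embeds into $C^1$. Every regular embedded closed $C^1$-curve in $\R^3$ has a $C^1$-neighborhood consisting of curves ambient isotopic to it~\cite{blatt:isot}. As all unit circles are congruent, the claim follows from Theorem~\ref{thm:stab}.
\end{proof}

\appendix
\section{Fourier coefficients of the Riesz kernel}\label{sect:riesz}

The coefficients $c_n$ are quotients of gamma functions, and~\eqref{eq:P} is an inequality of Kershaw's type~\cite{kershaw}. We include an elementary proof of everything we used.

\begin{lemma}[Riesz coefficients]\label{lem:riesz}
Let $g$ be the Riesz kernel with $\s\in(0,\frac23)$, and put $s:=\s/2$. Then
\begin{equation}\label{eq:quot}
 \frac{c_n}{c_{n-1}}=1-\frac{1-\s}{n-s}\qquad\text{for }n\ge1 .
\end{equation}
The sequence $(c_n)_{n\ge0}$ is positive, decreasing, and log-convex, and $(1/c_n)_{n\ge0}$ is concave. Moreover, $\mu_n=2nc_n/\s$ for $n\ge0$, and~\eqref{eq:b} and~\eqref{eq:P} hold.
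\end{lemma}

\begin{proof}
The derivative of $2(\sin\frac x2)^{1-\s}\cos(n-\frac12)x$ is
\[
 (\sin\tfrac x2)^{-\s}\big((n-s)\cos nx-(n-1+s)\cos(n-1)x\big).
\]
Integrating over $(0,2\pi)$ gives the first equality in
\begin{equation}\label{eq:rec}
 (n-s)c_n=(n-1+s)c_{n-1}=s\Lambda_n,\qquad n\ge1 .
\end{equation}
The second one follows by induction from $\Lambda_1=1$ and $\Lambda_{n+1}=\Lambda_n+2c_n$. This proves~\eqref{eq:quot}, the formula for $\mu_n$, and the identity in~\eqref{eq:b}.

The quotients~\eqref{eq:quot} lie in $(0,1)$ and increase with $n$. The differences $1/c_n-1/c_{n-1}=(1-\s)/(s\Lambda_n)$ decrease. This gives the assertions on monotonicity and convexity. Furthermore,
\[
 b_n=s\Lambda_n\Big(\frac1{n-s}+\frac1{n-1+s}\Big)\ge\frac{4s\Lambda_n}{2n-1}=\frac{\s\Lambda_n}{x_n}.
\]
For $n=1$ we have $b_1=\frac1{1-s}>\frac98\cdot4s$, because $s(1-s)<\frac29$. So~\eqref{eq:b} holds.

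Convexity of $\operatorname{artanh}$ on $[0,1)$ gives
\[
 \frac{1+\theta z}{1-\theta z}\le\Big(\frac{1+z}{1-z}\Big)^\theta\qquad\text{for }\theta,z\in(0,1).
\]
We apply this with $(\theta,z)=(\s,\frac1{2n})$ for $n\ge1$, and with $(\theta,z)=(1-\s,\frac1{2n-1})$ for $n\ge2$. By~\eqref{eq:rec},
\[
 \frac{\Lambda_{n+1}}{\Lambda_n}=\frac{n+s}{n-s}\le\Big(\frac{x_{n+1}}{x_n}\Big)^\s,\qquad
 \frac{c_{n-1}}{c_n}=\frac{n-s}{n-1+s}\le\Big(\frac n{n-1}\Big)^{1-\s}.
\]
So $\Lambda_n/x_n^\s$ decreases and $\mu_n/n^\s$ increases. The quotient of these two sequences tends to one. Hence they have a common limit $P\in(0,\infty)$, which proves~\eqref{eq:P}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{acfgh} A.~Abrams, J.~Cantarella, J.~H.~G.~Fu, M.~Ghomi, and R.~Howard. Circles minimize most knot energies. \emph{Topology} 42 (2003), 381--394.

\bibitem{blatt:isot} S.~Blatt. Note on continuously differentiable isotopies. Report, Institute for Mathematics, RWTH Aachen, 2009.

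\bibitem{blatt} S.~Blatt. A note on integral Menger curvature for curves. \emph{Math. Nachr.} 286 (2013).

\bibitem{br1} S.~Blatt and Ph.~Reiter. Regularity theory for tangent-point energies: The non-degenerate sub-critical case. \emph{Adv. Calc. Var.} 8 (2015). arXiv:1208.3605.

\bibitem{br2} S.~Blatt and Ph.~Reiter. Towards a regularity theory for integral Menger curvature. \emph{Ann. Acad. Sci. Fenn. Math.} 40 (2015), 149--181.

\bibitem{ds} A.~Dohmen and S.~Scholtes. A sharp lower bound for integral Menger curvature. arXiv:2610.15981, 2026.

\bibitem{dvdm} A.~Dohmen and H.~von der Mosel. Round hyperspheres uniquely minimize most tangent-point energies. arXiv:2611.22920, 2026.

\bibitem{dd} E.~D\"ohrer and A.~Dohmen. A Fenchel theorem for the Gauss maps and uniqueness of minimizers of nonlocal curvature energies. arXiv:2604.02042, 2026.

\bibitem{fw} P.~J.~Forrester and S.~O.~Warnaar. The importance of the Selberg integral. \emph{Bull. Amer. Math. Soc.} 45 (2008), 489--534.

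\bibitem{fhw} M.~H.~Freedman, Z.-X.~He, and Z.~Wang. M\"obius energy of knots and unknots. \emph{Ann. of Math.} 139 (1994), 1--50.

\bibitem{gm} O.~Gonzalez and J.~H.~Maddocks. Global curvature, thickness, and the ideal shapes of knots. \emph{Proc. Natl. Acad. Sci. USA} 96 (1999), 4769--4773.

\bibitem{hermes} T.~Hermes. Analysis of the first variation and a numerical gradient flow for integral Menger curvature. PhD thesis, RWTH Aachen. arXiv:1408.6517.

\bibitem{kershaw} D.~Kershaw. Some extensions of W.~Gautschi's inequalities for the gamma function. \emph{Math. Comp.} 41 (1983), 607--611.

\bibitem{kssm} J.~Knappmann, H.~Schumacher, D.~Steenebr\"ugge, and H.~von der Mosel. A speed preserving Hilbert gradient flow for generalized integral Menger curvature. \emph{Adv. Calc. Var.} 16 (2023).

\bibitem{luko} G.~L\"uk\H o. On the mean length of the chords of a closed curve. \emph{Israel J. Math.} 4 (1966), 23--32.

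\bibitem{melnikov} M.~S.~Melnikov. Analytic capacity: discrete approach and curvature of measure. \emph{Sb. Math.} 186 (1995), 827--846.

\bibitem{mv} M.~S.~Melnikov and J.~Verdera. A geometric proof of the $L^2$ boundedness of the Cauchy integral on Lipschitz graphs. \emph{Internat. Math. Res. Notices} (1995), 325--331.

\bibitem{ohara} J.~O'Hara. Energy of a knot. \emph{Topology} 30 (1991), 241--247.

\bibitem{sv} D.~Steenebr\"ugge and N.~Vorderobermeier. On the analyticity of critical points of the generalized integral Menger curvature in the Hilbert case. \emph{Nonlinear Anal.} 221 (2022).

\bibitem{ssm1} P.~Strzelecki, M.~Szuma\'nska, and H.~von der Mosel. Regularizing and self-avoidance effects of integral Menger curvature. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 9 (2010).

\bibitem{ssm2} P.~Strzelecki, M.~Szuma\'nska, and H.~von der Mosel. On some knot energies involving Menger curvature. \emph{Topology Appl.} 160 (2013). arXiv:1209.1527.

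\bibitem{tv} X.~Tolsa and J.~Verdera. May the Cauchy transform of a non-trivial finite measure vanish on the support of the measure? \emph{Ann. Acad. Sci. Fenn. Math.} 31 (2006), 479--494.

\bibitem{voiculescu} D.~Voiculescu. The analogues of entropy and of Fisher's information measure in free probability theory, I. \emph{Comm. Math. Phys.} 155 (1993), 71--92.

\bibitem{volkmann} A.~Volkmann. A monotonicity formula for free boundary surfaces with respect to the unit ball. \emph{Comm. Anal. Geom.} 24 (2016).

\end{thebibliography}

\end{document}
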